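\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\laurent}[2]{#1(\!(#2)\!)}
\newcommand{\perf}[2]{#1(\!(#2^{1/p^\infty})\!)}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title[Untilts and APF extensions]{Arithmetically Profinite Extensions and the Untilts of $\perf{k}{t}$}
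\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a perfect field of characteristic $p$. We show that the perfectoid fields of characteristic $0$ with tilt $\perf{k}{t}$ are exactly the completions of the infinite, totally ramified, arithmetically profinite extensions of $W(k)[1/p]$, and we compute their Hasse--Herbrand functions. This proves a conjecture of Shahoseini and Kedlaya, which comes from a question of Weinstein, and removes its hypothesis of algebraicity. As an application, a Galois extension of a $p$-adic field with finite residue field and perfectoid completion is arithmetically profinite if and only if all characteristic $0$ untilts of its tilt embed in $\CC_p$. In characteristic $p$ we obtain a L\"uroth theorem for $\perf{k}{t}$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper determines the perfectoid fields whose tilt is $\perf{k}{t}$, the completed perfect closure of the field of Laurent series over a perfect field $k$ of characteristic $p$.

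The standard examples come from the field of norms of Fontaine and Wintenberger \cite{FW,Win}. Let $L$ be an infinite arithmetically profinite (APF) extension of $\QQ_p$ with residue field $k$. Its field of norms is $\laurent{k}{t}$, and the tilt of the completion $\widehat L$ is $\perf{k}{t}$. Following a question raised by Weinstein at the 2017 Arizona Winter School, Shahoseini and Kedlaya conjectured the converse \cite[Conjecture~3.3]{SK}: an algebraic extension of $\QQ_p$ with finite residue field $k$, whose completion is perfectoid with tilt $\perf{k}{t}$, is APF. Being perfectoid is not enough, since Fesenko \cite{Fes} constructed extensions which are deeply ramified in the sense of Coates and Greenberg \cite{CG} and are not APF. Cais, Davis and Lubin \cite{CDL} characterized the smaller class of strictly APF extensions by the existence of a suitable tower of subfields.

The conjecture concerns only those untilts which are already known to lie in $\CC_p$. In general an untilt need not lie there. Kedlaya and Temkin \cite{KT}, answering a question of Fargues and Fontaine, found an untilt of $\CC_p^\flat$ which is not isomorphic to $\CC_p$. Our first result shows that nothing of this kind happens for $\perf{k}{t}$, and it contains the conjecture.

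Let $K$ be a complete discretely valued field, of either characteristic, with residue field $k$ and uniformizer $\pi$. Let $e\le\infty$ be its absolute ramification index, and let $v_p$ be the $p$-adic valuation of $\QQ$.

\begin{Theorem}
For a complete valued extension $\Lambda$ of $K$, of rank one, the following are equivalent.
\begin{enumerate}
\item $\Lambda$ is perfectoid and $\Lambda^\flat\simeq\perf{k}{t}$ over $k$.
\item $\Lambda$ is the completed perfect closure of a totally ramified APF extension $L/K$, which is infinite if $K$ has characteristic $0$.
\item $\Ocal_\Lambda/\pi\simeq k[T^{1/p^\infty}]/(T^c)$ as $k$-algebras, for some positive $c\in\ZZ[1/p]$.
\end{enumerate}
If they hold, write $\pi=\sum_{i}[a_i](t^i)^\sharp$ with $a_i\in k$, and let $i_0$ be the least exponent which occurs. Then for $x\ge0$
\[
\phi_{L/K}(x)=\min\Bigl\{\frac{i-i_0+p^{v_p(i)-n}x}{i_0}+ne\ \Bigm|\ a_i\ne0,\ n\ge0\Bigr\}.
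\]
\end{Theorem}

In particular, every untilt of $\perf{\FF_q}{t}$ of characteristic $0$ embeds in $\CC_p$. Also, whether an infinite totally ramified extension $L/K$ is APF depends only on the $k$-algebra $\Ocal_L/\pi$. The formula is the analogue, for infinite extensions, of Heiermann's expression for the Hasse--Herbrand function in terms of the indices of inseparability \cite{Hei}. In characteristic $p$ the theorem describes all continuous $k$-endomorphisms of $\perf{k}{t}$, whose automorphisms were found by Kedlaya \cite{Ked}.

Our second result says that for Galois extensions with finite residue field, the phenomenon of Kedlaya and Temkin occurs as soon as the APF condition fails.

\begin{Theorem}
Let $K$ be a finite extension of $\QQ_p$. Let $L/K$ be a Galois extension with finite residue field such that $\widehat L$ is perfectoid. Then $L/K$ is APF if and only if every untilt of $\widehat L^\flat$ of characteristic $0$ embeds continuously in $\CC_p$.
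\end{Theorem}

The main step is to regard $\tau\mapsto\sum[a_i](\tau^i)^\sharp$ as a map from a disc in characteristic $p$ to a disc over $K$. We show that it sends balls onto balls, with radii given by the formula above (Proposition~\ref{prop:balls}). Surjectivity yields an embedding of $\Lambda$ in the completed algebraic closure of $K$. The radii then bound the ramification of all finite subextensions at once. For a finite extension, the idea of reading the Hasse--Herbrand function from the action of an Eisenstein polynomial on balls is classical; see \cite{Del,Lub}.

Section~\ref{sec:prelim} recalls what we need on ramification and tilting, and gives a presentation of an untilt. Section~\ref{sec:main} proves the first theorem, one implication in Theorem~\ref{thm:necessary} and the converse in Theorem~\ref{thm:sufficient}. Section~\ref{sec:application} proves the second theorem. It ends with the L\"uroth theorem and with some comments on the other statements of \cite{SK}.

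\section{Preliminaries}\label{sec:prelim}

We keep $K,k,\pi$ and $e$ as above. Let $v$ be the valuation with $v(\pi)=1$, so that $e=v(p)$. If $e=\infty$, we read $0\cdot e$ as $0$. Let $[\,\cdot\,]:k\to\Ocal_K$ be the Teichm\"uller map, $C$ the completed algebraic closure of $K$, and $G_K$ the absolute Galois group.

For a separable algebraic extension $L/K$, we write $\widetilde L$ for the closure in $C$ of the perfect closure of $L$. Thus $\widetilde L=\widehat L$ in characteristic $0$. The Ax--Sen--Tate theorem \cite{Ax} says that $C^{G_L}=\widetilde L$. It holds over any complete field of rank one, and so it also gives
\begin{equation}\label{eq:ast}
\Lambda=\widetilde{\Lambda\cap K^{\rm sep}}\quad\text{for every closed perfect subfield $\Lambda$ of $C$ containing $K$.}
\end{equation}

\subsection{Arithmetically profinite extensions}

For the facts in this subsection see \cite[Chapter~IV]{Ser}, \cite[Appendice]{Del} and \cite[\S1]{Win}. A separable extension $L/K$ is \emph{APF} if $G_K^uG_L$ is open in $G_K$ for every $u$, where $G_K^u$ is the ramification filtration in the upper numbering. We count finite extensions as APF. The property passes to subextensions, and it is unchanged if $K$ is replaced by a finite extension inside $L$. If $L/K$ is totally ramified and APF, put
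\[
\psi_{L/K}(u)=\int_0^u(G_K:G_K^wG_L)\,dw,\qquad \phi_{L/K}=\psi_{L/K}^{-1}.
\]
On a bounded interval, $\phi_{L/K}=\phi_{M/K}$ for all large enough finite subextensions $M$. In a tower of finite extensions, $\psi_{M'/K}=\psi_{M'/M}\circ\psi_{M/K}$.

Let $M/K$ be separable and totally ramified of degree $d$, with uniformizer $\varpi$. For a $K$-embedding $\sigma:M\to C$ put $b(\sigma)=d\,v(\sigma\varpi/\varpi-1)$. Then
\begin{equation}\label{eq:phi}
\phi_{M/K}(x)=\frac1d\sum_\sigma\min\{x,b(\sigma)\}\qquad(x\ge0).
\end{equation}
We call $M/K$ \emph{elementary of level} $b>0$ if $d>1$ and $b(\sigma)=b$ for all $\sigma\ne1$. In that case $d$ is a power of $p$.

An \emph{elementary tower} is a chain $K=K_0\subset K_1\subset\cdots$ in which $K_{n+1}/K_n$ is elementary of level $b_n$, and the $b_n$ increase strictly to $\infty$. For such a tower we always write
\[
q_n=[K_{n+1}:K_n],\qquad d_n=[K_n:K],\qquad u_n=\sum_{j=0}^n\frac{b_j-b_{j-1}}{d_j}\quad(b_{-1}=0).
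\]
Then $\psi_{K_n/K}(u_n)=b_n$. By \cite[\S1.4]{Win}, an infinite APF extension is, over its maximal tamely ramified subextension, the union of an elementary tower with $u_n\to\infty$. That subextension is finite.

\subsection{Tilts}

For a complete valued extension $\Lambda$ of $K$ put
\[
\Ocal_\Lambda^\flat=\varprojlim_{z\mapsto z^p}\Ocal_\Lambda/\pi=\varprojlim_{z\mapsto z^p}\Ocal_\Lambda .
\]
This is a $k$-algebra through the Teichm\"uller map. The projection $y\mapsto y^\sharp$ to $\Ocal_\Lambda$ is multiplicative, and it is additive modulo $p$. We set $v(y)=v(y^\sharp)$.

The field $\Lambda$ is \emph{perfectoid} if its valuation is not discrete and Frobenius is surjective on $\Ocal_\Lambda/p$. Then $\Ocal_\Lambda^\flat$ is the valuation ring of a complete perfect field $\Lambda^\flat$ with the same value group, and $\sharp$ identifies $\Ocal_\Lambda^\flat/\{v\ge1\}$ with $\Ocal_\Lambda/\pi$. If moreover $\Lambda\subset C$, then $C^\flat$ is the completed algebraic closure of $\Lambda^\flat$. The map $\sharp:C^\flat\to C$ is surjective, and $G_K$ acts on $C^\flat$ continuously and isometrically. See \cite[\S3]{Sch}.

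\begin{definition}
An \emph{untilt over $K$} is a pair $(\Lambda,t)$, where $\Lambda$ is a perfectoid extension of $K$, and $t\in\Lambda^\flat$ satisfies $0<v(t)<\infty$ and $\Lambda^\flat=\perf{k}{t}$.
\end{definition}

Every untilt of $\perf{k}{t}$ of characteristic $0$ is an untilt over $W(k)[1/p]$, by the embedding which sends $[a]$ to $a^\sharp$.

\begin{lemma}\label{lem:recognize}
Let $\Lambda$ be a complete valued extension of $K$, and let $t\in\Ocal_\Lambda^\flat$ satisfy $0<v(t)<\infty$. Suppose that the elements $(t^{1/p^n})^\sharp$ generate the $k$-algebra $\Ocal_\Lambda/\pi$. Then $(\Lambda,t)$ is an untilt over $K$.
\end{lemma}

\begin{proof}
The valuation is not discrete, and Frobenius is surjective on $\Ocal_\Lambda/\pi$. Choose $\rho\in\Lambda$ with $0<p\,v(\rho)\le1$. By successive approximation, each element of $\Ocal_\Lambda$ has the form $\sum_{j\ge0}z_j^p\rho^{pj}$ with $z_j\in\Ocal_\Lambda$. This is congruent to $(\sum z_j\rho^j)^p$ modulo $p$, so $\Lambda$ is perfectoid. The valuation ring of the closed subfield $\perf{k}{t}$ of $\Lambda^\flat$ surjects onto $\Ocal_\Lambda^\flat/t^{1/p^n}$ for large $n$. By completeness it equals $\Ocal_\Lambda^\flat$.
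\end{proof}

\subsection{A presentation of an untilt}

Let $I=\ZZ[1/p]_{\ge0}$. Let $R$ be the ring of series $g=\sum_{i\in I}a_iT^i$ over $k$ which have only finitely many terms below any bound. The least exponent in $g$ is $\ord g$. If $\tau$ is an element of positive valuation in a tilt, put
\[
g\ev\tau=\sum_i[a_i](\tau^i)^\sharp .
\]
Then $v(g\ev\tau)=v(\tau)\ord g$. For $\tau\neq 0$ the value $g\ev\tau$ determines $g$, because $[a]-[a']$ is a unit for $a\ne a'$. For positive $c\in I$ put $A_c=\Ocal_K[T^{1/p^\infty}]/(T^c)$, and let $g\ev T\in A_c$ be the finite sum $\sum_{i<c}[a_i]T^i$.

\begin{lemma}\label{lem:span}
Let $f\in R$ be nonzero, of order $i_0>0$. Every element of $A_c/(f\ev T-\pi)$ is the class of some $g\ev T$.
\end{lemma}

\begin{proof}
In this ring $T^{i_0}$ divides $\pi$. So every element has the form $\sum_{i<i_0}[a_i]T^i+T^{i_0}z$. Repeat this with $z$ until the exponent $c$ is reached.
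\end{proof}

\begin{proposition}\label{prop:presentation}
Let $(\Lambda,t)$ be an untilt over $K$.
\begin{enumerate}
\item Every element of $\Ocal_\Lambda$ is $g\ev t$ for a unique $g\in R$. In particular $\pi=f\ev t$ for a unique $f$, and $\ord f=1/v(t)$.
\item The map $A_c\to\Ocal_\Lambda/(t^c)^\sharp$ given by $T^i\mapsto(t^i)^\sharp$ is surjective, and its kernel is generated by $f\ev T-\pi$.
\item If $\tau\in C^\flat$ has positive valuation and $f\ev\tau=\pi$, there is an isometric $K$-embedding $\Lambda\to C$ which sends each $(t^i)^\sharp$ to $(\tau^i)^\sharp$.
\end{enumerate}
\end{proposition}

\begin{proof}
The value groups of $\Lambda$ and $\Lambda^\flat$ agree, so $i_0=1/v(t)$ lies in $I$. Every element of $\Ocal_\Lambda$ has the form $\sum_{i<i_0}[a_i](t^i)^\sharp+(t^{i_0})^\sharp z$ with $z\in\Ocal_\Lambda$. Iterating gives (1), and the surjectivity in (2).

If $g\ev T$ lies in the kernel, then $\ord g\ge c$, so $g\ev T=0$. With Lemma~\ref{lem:span} this proves (2).

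In (3) we have $v(\tau)=v(t)$. Part (2) gives compatible $\Ocal_K$-algebra maps $\Ocal_\Lambda\to\Ocal_C/(\tau^c)^\sharp$. Their limit sends $g\ev t$ to $g\ev\tau$, and so it preserves valuations.
\end{proof}

We call $f$ the \emph{series} of $(\Lambda,t)$ with respect to $\pi$.

\section{Perfectoid fields with tilt $\perf{k}{t}$}\label{sec:main}

Conditions (1) and (3) of the first theorem are equivalent by Lemma~\ref{lem:recognize}. We now compare them with the APF condition.

\subsection{A necessary condition}

For strictly APF extensions the next theorem goes back to Wintenberger \cite[\S4]{Win}. The general statement is quoted as known in \cite[\S3]{SK}. We give a proof because we need it without strictness, and because Lemma~\ref{lem:tower} is used again in Section~\ref{sec:application}.

\begin{theorem}\label{thm:necessary}
Let $L/K$ be an infinite, totally ramified APF extension. Then $(\widehat L,t)$ is an untilt over $K$ for some $t$. In particular $\widehat L=\widetilde L$.
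\end{theorem}

The remaining case of the implication (2)$\Rightarrow$(1) is clear: a finite totally ramified extension in characteristic $p$ has the form $\laurent{k}{t}$.

\begin{lemma}\label{lem:tower}
Let $(K_n)$ be an elementary tower with union $L$. There are uniformizers $\pi_n$ of $K_n$ such that the elements $y_{l,n}=\pi_n^{d_n/d_l}$, for $n\ge l$, satisfy
\begin{equation}\label{eq:tower}
v\bigl(y_{l,n+1}/y_{l,n}-1\bigr)\ge\min\{1,\ b_n/(2d_l)\}.
\end{equation}
There is $t\in\Ocal_{\widehat L}^\flat$ with $v(t)=1$ such that, for each $l$, we have $(t^{1/d_l})^\sharp\equiv y_{l,n}\pmod\pi$ for all large $n$.
\end{lemma}

\begin{proof}
Take $\pi_0=\pi$, and suppose that $\pi_n$ has been chosen. Write $q=q_n$, $b=b_n$ and $v'=d_{n+1}v$. Let $\varpi$ be a uniformizer of $K_{n+1}$, with minimal polynomial $E=\sum_{j=0}^qc_jY^j$ over $K_n$.

The nonzero roots of $E(\varpi(1+X))$ have $v'$-valuation $b$. Its coefficient of $X^m$, for $1\le m\le q$, therefore satisfies
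\[
v'\Bigl(\sum_{j=m}^q\binom jm c_j\varpi^j\Bigr)\ge q+(q-m)b .
\]
The nonzero summands have distinct valuations modulo $q$, so each one satisfies this bound. For $0<j<q$ take $m=p^{v_p(j)}\le q/2$. Then $\binom jm$ is prime to $p$, and we get $v'(c_j\varpi^j)\ge q+qb/2$. Hence the uniformizer $\pi'=-c_0$ of $K_n$ satisfies $v(\pi'/\varpi^q-1)\ge b/(2d_n)$.

Write $\pi_n=\sum_{j\ge1}[\alpha_j]\pi'^j$, and put $\pi_{n+1}=\sum_{j\ge1}[\alpha_j^{1/q}]\varpi^j$. Since
\[
(\pi_{n+1}/\varpi)^q\equiv\sum_j[\alpha_j]\varpi^{q(j-1)}\pmod p,
\]
we obtain \eqref{eq:tower} for $l=n$. For $l<n$, raise to the power $d_n/d_l$ and work modulo $p$.

As $b_n\to\infty$, the class $t_l$ of $y_{l,n}$ in $\Ocal_L/\pi$ is constant for large $n$. We have $t_{l+1}^{q_l}=t_l$ and $v(y_{l,n})=1/d_l$. So the $t_l$ define the required element $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
After replacing $K$ by a finite extension inside $L$, we may assume that $L$ is the union of an elementary tower with $u_n\to\infty$. Then
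\[
s_n=\sum_{j<n}\frac{b_j}{4d_j}\longrightarrow\infty .
\]
The $b_j$ increase and $d_{j+1}\ge2d_j$, so $s_{n+1}-s_l\le b_n/(2d_l)$ for $n\ge l$.

Let $t$ be as in Lemma~\ref{lem:tower}. Let $S\subset\Ocal_L$ be the preimage of the $k$-subalgebra of $\Ocal_L/\pi$ generated by the $(t^{1/p^n})^\sharp$. Fix $m\ge0$. We prove the following for all $l\ge m$, by descending induction:
\begin{equation}\label{eq:induction}
z\in\Ocal_{K_l}\ \text{ and }\ v(z)\ge\min\{1,s_l-s_m\}\quad\Longrightarrow\quad z\in S .
\end{equation}
This is trivial for large $l$. Given $z$ as in \eqref{eq:induction}, write $z=\sum_j[\beta_j]\pi_l^j$, and put $z_n=\sum_j[\beta_j]y_{l,n}^j$ for $n\ge l$. Then $z_l=z$, and $z_n\in S$ for large $n$. The difference $z_{n+1}-z_n$ lies in $\Ocal_{K_{n+1}}$, and by \eqref{eq:tower}
\[
v(z_{n+1}-z_n)\ge v(z)+\min\{1,b_n/(2d_l)\}\ge\min\{1,s_{n+1}-s_m\}.
\]
By induction each difference lies in $S$, and so does $z$.

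The case $l=m$ gives $\Ocal_{K_m}\subset S$. Since $m$ was arbitrary, $S=\Ocal_L$, and Lemma~\ref{lem:recognize} applies.
\end{proof}

\subsection{A sufficient condition}

Let $f=\sum a_iT^i\in R$ be nonzero, of order $i_0>0$. For $a_i\ne0$, integers $n\ge0$ and real $x\ge0$, put
\[
\ell_{i,n}(x)=\frac{i+p^{v_p(i)-n}x}{i_0}+ne,\qquad \phi_f(x)=\min_{i,n}\ell_{i,n}(x)-1 .
\]
Only finitely many of the numbers $\ell_{i,n}(0)$ lie below a given bound. Hence $\phi_f$ is a concave, piecewise linear, increasing bijection of $[0,\infty)$, with finitely many corners in any bounded interval. Its first slope is $p^{v_p(i_0)}/i_0\le1$, so $\phi_f(x)\le x$.

\begin{theorem}\label{thm:sufficient}
Let $(\Lambda,t)$ be an untilt over $K$ with series $f$. Then $\Lambda$ is $K$-isomorphic to $\widetilde L$ for a totally ramified APF extension $L/K$, and $\phi_{L/K}=\phi_f$. Moreover $(\Lambda,t)\mapsto f$ is a bijection from the isomorphism classes of untilts over $K$ to the nonzero series of positive order in $R$.
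\end{theorem}

In characteristic $0$ the extension $L/K$ is then infinite, because the valuation of $\Lambda$ is not discrete.

For a nonzero element $z$ of positive valuation in $C$ or $C^\flat$, and for $x>0$, put
\[
B(z,x)=\{z'\mid v(z'/z-1)\ge x\,v(z)\}.
\]
This ball does not depend on the normalization of $v$, and each of its points is a centre.

\begin{proposition}\label{prop:balls}
Let $\tau\in C^\flat$ have valuation $1/i_0$, and let $x>0$.
\begin{enumerate}
\item The map $\tau'\mapsto f\ev{\tau'}$ sends $B(\tau,x)$ onto $B(f\ev\tau,\phi_f(x))$.
\item If $x$ is a corner of $\phi_f$, there is $\tau'$ with $v(\tau'/\tau-1)=x\,v(\tau)$ and $f\ev{\tau'}=f\ev\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu=1+\phi_f(x)$. Call a pair $(i,n)$ \emph{minimal} if $\ell_{i,n}(x)=\mu$, and call $s=v_p(i)-n$ its \emph{weight}. There are finitely many minimal pairs.

\smallskip
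\emph{Step 1: distinct minimal pairs have distinct weights.}
A minimal pair has $v_p(i)\le v_p(i_0)$, since otherwise $\ell_{i_0,n}(x)<\ell_{i,n}(x)$. Let $(i,n)$ and $(i',n')$ be minimal of the same weight, with $n\le n'$. If $n=n'$, then $i=i'$. If $n<n'$, then $e$ is finite and $i-i'=(n'-n)e\,i_0$. But $v_p(i)<v_p(i')\le v_p(i_0)$, so $v_p(i-i')<v_p(i_0)$. This is a contradiction.

\smallskip
\emph{Step 2: approximation by a polynomial.}
Fix $w>\mu$, and write $\equiv$ for congruence modulo elements of valuation at least $w$. Let $J$ be the finite set of exponents of $f$ below $wi_0$. It contains the exponent of every minimal pair. Choose $N\ge 0$ so large that $N+v_p(i)\ge w$ for all $i\in J$, and $N+s\ge0$ for the weight $s$ of every minimal pair. Put
\[
P(Y)=\sum_{i\in J}[a_i](\tau^i)^\sharp(1+Y)^{ip^N}=\sum_jc_jY^j,\qquad \rho=\frac{x}{p^Ni_0}.
\]
To the point $\tau(1+h)$ of $B(\tau,x)$ we attach $y=(h^{1/p^N})^\sharp$. This maps $B(\tau,x)$ onto $\{y\in C\mid v(y)\ge\rho\}$. The element $((1+h)^{1/p^N})^\sharp$ is congruent to $1+y$ modulo $p$. So their $ip^N$-th powers are congruent modulo $p^{N+v_p(i)+1}$, and therefore
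\begin{equation}\label{eq:approx}
f\ev{\tau(1+h)}\equiv P(y),\qquad f\ev\tau\equiv c_0 .
\end{equation}

\smallskip
\emph{Step 3: the Newton polygon of $P$.}
We claim that
\begin{equation}\label{eq:gauss}
v(c_j)+j\rho\ge\mu\quad\text{for all $j\ge1$,}
\end{equation}
with equality if $j=p^{N+s}$ for the weight $s$ of a minimal pair.

Recall that $v_p\binom aj\ge v_p(a)-v_p(j)$, with equality if $j$ is a power of $p$ which divides $a$. We have $c_j=\sum_{i\in J}c_{ij}$, where $c_{ij}=[a_i](\tau^i)^\sharp\binom{ip^N}j$. Put $n=\max\{0,N+v_p(i)-v_p(j)\}$. Then $v(c_{ij})\ge i/i_0+ne$ and $j\ge p^{N+v_p(i)-n}$. Hence $v(c_{ij})+j\rho\ge\ell_{i,n}(x)$, which proves \eqref{eq:gauss}.

Now let $j=p^{N+s}$. If $v_p(i)<s$, then $v(c_{ij})+j\rho>\ell_{i,0}(x)\ge\mu$. If $v_p(i)\ge s$, then $v(c_{ij})+j\rho=\ell_{i,v_p(i)-s}(x)$. By Step 1, exactly one $i$ gives the value $\mu$. So no cancellation occurs, and the claim follows.

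\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:approx} and \eqref{eq:gauss}, $f$ maps $B(\tau,x)$ into $B(f\ev\tau,\phi_f(x))$. Let $z$ be a point of the latter ball. By Step 3, the polynomial $P(Y)-c_0-(z-f\ev\tau)$ has a root of valuation at least $\rho$. So for every $w$ there is $\tau'\in B(\tau,x)$ with $v(f\ev{\tau'}-z)\ge w$.

This holds for every $x>0$ and every centre of valuation $1/i_0$. Starting from $\tau_0=\tau$, we can therefore choose successively $\tau_{n+1}\in B(\tau_n,x+n)$ such that
\[
z\in B\bigl(f\ev{\tau_{n+1}},\phi_f(x+n+1)\bigr).
\]
The $\tau_n$ converge to a point $\tau_\infty$ which lies in every $B(\tau_n,x+n)$. Then $v(f\ev{\tau_\infty}-z)\ge1+\phi_f(x+n)$ for all $n$, so $f\ev{\tau_\infty}=z$. This proves (1).

If $x$ is a corner, there are minimal pairs of two different weights. Equality then holds in \eqref{eq:gauss} for two values of $j$, so $P(Y)-c_0$ has a root of valuation exactly $\rho$. Taking $w\ge1+\phi_f(x+1)$, we get $\tau''$ with $v(\tau''/\tau-1)=x\,v(\tau)$ and $f\ev\tau\in B(f\ev{\tau''},\phi_f(x+1))$. By (1), some $\tau'\in B(\tau'',x+1)$ has $f\ev{\tau'}=f\ev\tau$. This proves (2).
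\end{proof}

Suppose that $(\Lambda,t)$ is an untilt over $K$ with $\Lambda\subset C$, and let $M\subset\Lambda$ be finite and separable over $K$. The residue field of $\Lambda$ is $k$. So $M/K$ is totally ramified, and $(\Lambda,t)$ is also an untilt over $M$. Let $g$ be its series with respect to a uniformizer $\varpi$ of $M$. The function $\phi_g$ is formed with the absolute ramification index of $M$.

\begin{lemma}\label{lem:transitive}
In this situation $\phi_f=\phi_{M/K}\circ\phi_g$.
\end{lemma}

\begin{proof}
Let $E$ be the minimal polynomial of $\varpi$ over $K$, and let $d$ be its degree. Since $\Ocal_M=\Ocal_K[Y]/(E)$, we have
\[
\Ocal_M[T^{1/p^\infty}]/(T^c,\ g\ev T-\varpi)=A_c/\bigl(E(g\ev T)\bigr).
\]
Apply Proposition~\ref{prop:presentation}(2) over $K$ and over $M$. It shows that $f\ev T-\pi$ and $E(g\ev T)$ generate the same ideal of $A_c$. Letting $c\to\infty$, we obtain
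\begin{equation}\label{eq:same}
v(f\ev\tau-\pi)=v\bigl(E(g\ev\tau)\bigr)\quad\text{for all $\tau\in C^\flat$ with $v(\tau)=v(t)$.}
\end{equation}

Let $x>0$ be rational. We take the minimum of both sides over $\tau\in B(t,x)$. By Proposition~\ref{prop:balls}, the left side gives $1+\phi_f(x)$. By the same proposition over $M$, the point $z=g\ev\tau$ runs through $B(\varpi,y)$, where $y=\phi_g(x)$ is rational. For such $z$,
\[
v(E(z))=\sum_\sigma v(z-\sigma\varpi)\ge\sum_\sigma\frac{1+\min\{y,b(\sigma)\}}d=1+\phi_{M/K}(y)
\]
by \eqref{eq:phi}. Equality holds for some $z$, because the residue field of $C$ is infinite. This proves the lemma for rational $x$, and hence for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
\emph{The embedding.}
Let $f\in R$ be any nonzero series of order $i_0>0$. Choose $\tau_0\in C^\flat$ with $[a_{i_0}](\tau_0^{i_0})^\sharp=\pi$. Then $v(f\ev{\tau_0}-\pi)>1$, so $\pi\in B(f\ev{\tau_0},\phi_f(x))$ for small $x>0$. Proposition~\ref{prop:balls} gives $\tau\in C^\flat$ with $f\ev\tau=\pi$. By Proposition~\ref{prop:presentation}(3), every untilt with series $f$ embeds in $C$ in such a way that $t$ goes to $\tau$. In particular, it is determined by $f$.

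To see that such an untilt exists, let $\Ocal$ be the closure in $C$ of the $\Ocal_K$-algebra generated by the $(\tau^i)^\sharp$. By Lemma~\ref{lem:span} it consists of the elements $g\ev\tau$ with $g\in R$. So each nonzero element of $\Ocal$ is some $(\tau^i)^\sharp$ times a unit of $\Ocal$. Hence $\Ocal$ is the valuation ring of a closed subfield of $C$. By Lemma~\ref{lem:recognize} this field, with $\tau$, is an untilt whose series is $f$. This proves the last assertion.

\smallskip
\emph{The extension is APF.}
We now regard $\Lambda$ as a subfield of $C$. By \eqref{eq:ast}, $\Lambda=\widetilde L$ for the totally ramified extension $L=\Lambda\cap K^{\rm sep}$. For every finite subextension $M$ of $L/K$, Lemma~\ref{lem:transitive} and the inequality $\phi_g(x)\le x$ give $\phi_f\le\phi_{M/K}$.

Fix $u\ge0$, and suppose that $M$ is fixed by $G_K^u$. Then $\psi_{M/K}$ has slope $[M:K]$ on $[u,u+1]$, and so
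\[
[M:K]\le\psi_{M/K}(u+1)\le\phi_f^{-1}(u+1).
\]
The bound is independent of $M$. Thus the fixed field of $G_K^uG_L$ is finite over $K$, and $L/K$ is APF.

\smallskip
\emph{The Hasse--Herbrand function.}
Fix $x>0$. By Lemma~\ref{lem:transitive}, it suffices to show that $\phi_g(x)=x$ for all large enough $M$. The set
\[
U=\{\sigma\in G_K\mid v(\sigma t/t-1)>x\,v(t)\}
\]
is an open subgroup containing $G_L$. Also $1/i_0=v(t)$ lies in $\ZZ[1/p]\cdot v(L^\times)$. So for large $M$, of degree $d$, we have $G_M\subset U$ and $d/i_0\in\ZZ[1/p]$. Then $\ord g=i_0/d$ is a power of $p$, and the first slope of $\phi_g$ is $1$.

Suppose that $\phi_g$ has a corner $x'\le x$. Proposition~\ref{prop:balls}(2) gives $\tau$ with $g\ev\tau=\varpi$ and $v(\tau/t-1)=x'v(t)$. Proposition~\ref{prop:presentation}(3) gives an $M$-embedding $\Lambda\to C$ which takes $t$ to $\tau$. It agrees on $L$, and hence on $\widetilde L$, with some $\sigma\in G_M$. Then $\sigma t=\tau$, which contradicts $\sigma\in U$. So $\phi_g$ is the identity on $[0,x]$.
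\end{proof}

This completes the proof of the first theorem. The conjecture of \cite{SK} is a special case.

\begin{corollary}\label{cor:conjecture}
Let $L\subset\overline\QQ_p$ be an extension of $\QQ_p$ with finite residue field $k$. If $\widehat L$ is perfectoid and $\widehat L^\flat\simeq\perf{k}{t}$, then $L/\QQ_p$ is APF.
\end{corollary}

\begin{proof}
The field $L$ contains $K=W(k)[1/p]$. The tilt has only one subfield with $\#k$ elements, so $(\widehat L,t)$ is an untilt over $K$. Theorem~\ref{thm:sufficient} gives a $K$-isomorphism $\widehat L\simeq\widehat{L'}$ with $L'/K$ APF. On the elements which are algebraic over $K$, it restricts to $L\simeq L'$.
\end{proof}

\begin{remark}\label{rmk:degree}
The degree $[L:K]$ is the reciprocal of the limit of the slopes of $\phi_f$. In characteristic $p$ it is therefore $i_0p^{-\nu}$, where $\nu=\inf\{v_p(i)\mid a_i\ne0\}$. It is infinite exactly when the exponents of $f$ have unbounded denominators.
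\end{remark}

\section{Application--Untilts which do not embed in $\CC_p$}\label{sec:application}

Matignon and Reversat \cite{MR} showed that a completed algebraic closure can have continuous endomorphisms which are not surjective. Kedlaya and Temkin \cite{KT} constructed such an endomorphism of $\CC_p^\flat$, and deduced from it an untilt different from $\CC_p$; see also \cite{Tem}. We use the same passage from subfields to untilts. The element which produces the subfield has to lie in a prescribed tilt, and we obtain it from Lemma~\ref{lem:tower}. Until the end of \S\ref{subsec:proof} the notation is as follows.

\begin{itemize}
\item $K$ is a finite extension of $\QQ_p$, and $C=\CC_p$.
\item $L/K$ is a Galois extension with finite residue field, and $\widehat L$ is perfectoid.
\item $\gD_{M'/M}$ is the different of a finite extension $M'/M$ of local fields.
\end{itemize}

\begin{theorem}\label{thm:galois}
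The extension $L/K$ is APF if and only if every untilt of $\widehat L^\flat$ of characteristic $0$ embeds continuously in $\CC_p$.
\end{theorem}

For a finite Galois subextension of $L/K$, the tame quotient of the inertia group embeds in the multiplicative group of the residue field of $L$. So the maximal tamely ramified subextension of $L/K$ is finite, and we take it as the base field. From now on $L/K$ is an infinite, totally ramified pro-$p$ extension.

\subsection{A tower of bounded different}

\begin{lemma}\label{lem:bounded}
If $L/K$ is not APF, then $L$ contains an elementary tower $(K_n)$ for which $v(\gD_{K_n/K})$ is bounded.
\end{lemma}

\begin{proof}
Put $K_0=K$, and suppose that $K_n$ has been constructed. The first ramification break of a nontrivial finite Galois subextension of $L/K_n$ is a positive integer, and it is the same in both numberings. Let $b_n$ be the least of these integers. Let $K_{n+1}$ be the subfield of $L$ fixed by $G_{K_n}^u$ for all $u>b_n$.

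Let $M/K_n$ be a finite Galois subextension of $L$, with group $\Delta$. In the lower numbering $\Delta=\Delta_{b_n}$, and $M\cap K_{n+1}$ is the fixed field of $\Delta_{b_n+1}$. The group $\Delta_{b_n}/\Delta_{b_n+1}$ embeds in the finite group $k$, and it is nontrivial for some $M$. So $K_{n+1}/K_n$ is finite and elementary of level $b_n$. If $M\supset K_{n+1}$, then $\Gal(M/K_{n+1})=\Delta_{b_n+1}$ has no break below $b_n+1$. The same holds for its quotients, so $b_{n+1}\ge b_n+1$. We have obtained an elementary tower.

Suppose that $u_n\to\infty$. Let $M/K$ be a finite Galois subextension of $L$ containing $K_n$. The function $\psi_{M/K_n}$ is the identity on $[0,b_n]$, so $\psi_{M/K}=\psi_{K_n/K}$ on $[0,u_n]$. Hence $(G_K:G_K^uG_M)\le d_n$ for $u<u_n$ and all such $M$. This makes $L/K$ APF, contrary to the hypothesis. So $(u_n)$ is bounded. Finally,
\begin{equation}\label{eq:different}
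v(\gD_{K_{n+1}/K})=\sum_{j=0}^n(b_j+1)\Bigl(\frac1{d_j}-\frac1{d_{j+1}}\Bigr)\le u_n+1 .
\end{equation}
This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:nongenerator}
Let $K_\infty$ be the union of a tower $(K_n)$ of finite extensions of $K$ for which $v(\gD_{K_n/K})$ is bounded. Let $t\in\CC_p^\flat$ be fixed by $H=G_{K_\infty}$, with $0<v(t)<\infty$. Then the algebraic closure $\Omega$ of $\laurent{\FF_p}{t}$ in $\CC_p^\flat$ is not dense.
\end{proposition}

\begin{proof}
Choose a finite cyclotomic extension $K'/K$ with $v(\gD_{K'/K})\ge1+v(\gD_{K_n/K})$ for all $n$. Then $v(\gD_{K'K_n/K_n})\ge1$, so the trace maps $\Ocal_{K'K_n}$ into $\pi\Ocal_{K_n}$. Put $M=K'K_\infty$ and $H'=G_M$, and write $\Tr=\sum_{\sigma\in H/H'}\sigma$. For large $n$ we have $H/H'\simeq\Gal(K'K_n/K_n)$. By continuity,
\begin{equation}\label{eq:trace}
v(\Tr y)\ge1\quad\text{for all $y\in\Ocal_{\widehat M}$.}
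\end{equation}

Suppose that $\Omega$ is dense. The group $H$ acts faithfully on $\CC_p^\flat$, because $\sharp$ is surjective. So it maps continuously and injectively to the absolute Galois group of $\laurent{\FF_p}{t}$. As $H$ is compact, $\Omega^{H'}/\Omega^H$ is a Galois extension of perfect fields with group $H/H'$.

Choose $z\in\Omega^{H'}$ with $v(z)\ge0$ and $\Tr z\ne0$. After replacing $z$ by a $p$-power root, we may assume that $v(\Tr z)<1$. The element $z^\sharp$ is fixed by $H'$, so it lies in $\Ocal_{\widehat M}$. But $\Tr(z^\sharp)\equiv(\Tr z)^\sharp\pmod p$, which contradicts \eqref{eq:trace}.
\end{proof}

\subsection{The proof}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
If $L/K$ is APF, then $\widehat L^\flat=\perf{k}{t}$ by Theorem~\ref{thm:necessary}. Every untilt of characteristic $0$ embeds in $\CC_p$, by Theorem~\ref{thm:sufficient} applied over $W(k)[1/p]$.

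Suppose that $L/K$ is not APF. Let $K_\infty\subset L$ be the union of the tower in Lemma~\ref{lem:bounded}. Lemma~\ref{lem:tower} gives $t\in\widehat L^\flat$ which has valuation $1$ and is fixed by $G_{K_\infty}$. By \cite[\S1.4]{KedNew}, the ring
\[
\Lambda'=W(\Ocal_{\widehat L}^\flat)[1/p]\big/(p-[t])
\]
is a perfectoid field with tilt $\widehat L^\flat$, and in this untilt $t^\sharp=p$.

Assume that $\Lambda'$ embeds continuously in $\CC_p$. Tilting gives a continuous embedding $\widehat L^\flat\to\CC_p^\flat$ which sends $t$ to a system $p^\flat$ of $p$-power roots of $p$. Now $\CC_p^\flat$ is the completed algebraic closure of $\laurent{\FF_p}{p^\flat}$. So by \eqref{eq:ast}, the elements which are algebraic over $\laurent{\FF_p}{t}$ are dense in $\widehat L^\flat$.

Return to the original inclusion $\widehat L^\flat\subset\CC_p^\flat$. The closure of the field $\Omega$ of Proposition~\ref{prop:nongenerator} is complete and algebraically closed, and we have just seen that it contains $\widehat L^\flat$. It is therefore all of $\CC_p^\flat$. This contradicts the proposition.
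\end{proof}

\subsection{Final remarks}

We record two more consequences of Theorem~\ref{thm:sufficient}.

\begin{corollary}
The residue field at every closed point of the Fargues--Fontaine curve of $\perf{\FF_q}{t}$ over $\QQ_p$ is the completion of an APF extension of $\QQ_p$.
\end{corollary}

\begin{proof}
The residue field is perfectoid of characteristic $0$, and its tilt is a finite extension of $\perf{\FF_q}{t}$ \cite[Chapters~3 and~7]{FF}. Such an extension has the form $\perf{\FF_{q'}}{s}$.
\end{proof}

In the next statement $k$ is again any perfect field of characteristic $p$.

\begin{corollary}\label{cor:luroth}
Let $F=\perf{k}{t}$.
\begin{enumerate}
\item Let $u=\sum a_it^i\in F$ be nonzero, of order $i_0>0$, and put $\nu=\inf\{v_p(i)\mid a_i\ne0\}$. Then $F$ is the completed perfect closure of an APF extension of $\laurent{k}{u}$ of degree $i_0p^{-\nu}\le\infty$.
\item Every closed subfield of $F$ which properly contains $k$ is equal to $\laurent{k}{s}$ or to $\perf{k}{s}$ for some $s\in F$.
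\end{enumerate}
\end{corollary}

\begin{proof}
The pair $(F,t)$ is an untilt over $\laurent{k}{u}$ with series $\sum a_iT^i$. So (1) follows from Theorem~\ref{thm:sufficient} and Remark~\ref{rmk:degree}.

Let $F'$ be a subfield as in (2). It contains some $u$ as in (1). By (1) and \eqref{eq:ast}, the closure $F''$ of the perfect closure of $F'$ is the completed perfect closure of an APF extension of $\laurent{k}{u}$. So $F''$ has the form $\perf{k}{s}$, and we may assume that $F''=F$.

Suppose first that $F'\subset\bigcup_n\laurent{k}{t^{1/p^n}}$. By Baire's theorem, some $F'\cap\laurent{k}{t^{1/p^n}}$ is open in $F'$, and hence equal to $F'$. Then $F'$ is discretely valued, and $F'=\laurent{k}{s}$ for a uniformizer $s$.

Otherwise we can choose $u\in F'$ with $\nu=-\infty$. The APF extension $L$ in (1) is then infinite, so it is dense in $F$ by Theorem~\ref{thm:necessary}. Its elements are separable over $F'$. They are fixed by the absolute Galois group of $F'$, since that group fixes $F''=F$. So $L\subset F'$, and $F'=F$.
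\end{proof}

By part (1), the substitution $t\mapsto u$ is an automorphism exactly when $i_0=p^\nu$. This recovers the theorem of \cite{Ked} for coefficients in a field.

The following examples concern the other statements of \cite{SK}, with the numbering of the arXiv version. None of the results of that paper has been used above.

\begin{example}
Put $\pi_0=p$, let $\pi_{n+1}$ be a root of $Y^p+\pi_n^{n+1}Y-\pi_n$, and put $K_n=\QQ_p(\pi_n)$. The Newton polygon shows that $K_{n+1}/K_n$ is elementary of level $b_n=(pn+1)/(p-1)$. So $(u_n)$ is bounded, and the differents are bounded by \eqref{eq:different}. The completion of $K_\infty=\bigcup K_n$ is not perfectoid. Indeed, the trace from a finite extension of a perfectoid field is surjective on maximal ideals, while here \eqref{eq:trace} holds. Nevertheless, its tilt contains an element of valuation $1$ by Lemma~\ref{lem:tower}.

Thus the condition $u_n\to\infty$ is essential in the proof of Theorem~\ref{thm:necessary}, and \cite[Theorem~1.6]{SK} does not hold as stated. Also, $K_\infty$ has $p$-divisible value group and contains no infinite APF extension of $\QQ_p$, contrary to \cite[Conjecture~3.1]{SK}.
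\end{example}

\begin{example}
Conjecture~3.5 of \cite{SK} predicts that every subfield of finite index in $\Lambda^\flat$ is isomorphic to the tilt of a subfield of finite index in $\Lambda$. Let $K$ be the unramified quadratic extension of $\QQ_p$. Frobenius does not act as a scalar on $\Ocal_K^\times/\text{torsion}\simeq\ZZ_p^2$. By class field theory there is therefore a totally ramified $\ZZ_p$-extension $L/K$ which is not Galois over $\QQ_p$. The tilt $\perf{\FF_{p^2}}{t}$ of $\widehat L$ has a subfield of index $2$ with residue field $\FF_p$.

Suppose that $\widehat L$ has a closed subfield of finite index with residue field $\FF_p$. By \eqref{eq:ast} it is $\widehat{L'}$, with $L/L'$ finite. As $\ZZ_p$ is torsion free, $KL'=L$. The nontrivial automorphism of $L/L'$ then induces Frobenius on $K$, which makes $L/\QQ_p$ Galois. So that conjecture fails.
\end{example}

The hypotheses that $L/K$ is Galois and has finite residue field were used to find the tower of Lemma~\ref{lem:bounded}. We do not know what replaces Theorem~\ref{thm:galois} without them.

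\begin{question}
For which algebraic extensions $L/\QQ_p$ with perfectoid completion does every untilt of $\widehat L^\flat$ of characteristic $0$ embed in $\CC_p$?
\end{question}

\end{document}
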